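\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\BGR}{\operatorname{BGR}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The number of values needed to represent a permutation group by a Boolean function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\BGR(k)$ be the class of permutation groups that are invariance groups of $k$-valued Boolean functions. Clote and Kranakis asserted that $\BGR(k)=\BGR(2)$ for all $k\ge 2$. Kisielewicz showed that the Klein four-group is a counterexample, leaving open how many values are really needed. We prove that an absolute constant suffices: $\BGR(k)=\BGR(2^{30})$ for every $k\ge 2^{30}$. We also show that two values fail very often. For $n$ divisible by $4$, there are $2^{\Omega(n^2)}$ pairwise nonconjugate groups of degree $n$ in $\BGR(3)$ but not in $\BGR(2)$. This disproves a conjecture of Grech and Kisielewicz.
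\end{abstract}

\section{Introduction}

Let $\Omega$ be a set of $n$ points. A {\em $k$-valued Boolean function} on $\Omega$ is a function $F$ on the subsets of $\Omega$ that takes at most $k$ values. A permutation $g$ of $\Omega$ {\em preserves} $F$ if $F(T^g)=F(T)$ for all $T\subseteq\Omega$. The permutations that preserve $F$ form its {\em invariance group} $\Aut(F)$. We write $\BGR(k)$ for the class of permutation groups of the form $\Aut(F)$ with $F$ a $k$-valued Boolean function. The group must be obtained on its given domain, without auxiliary points. The members of $\BGR(2)$ are the automorphism groups of hypergraphs, and are also called {\em relation groups}.

The {\em orbit closure} $\overline G$ of a group $G\le\Sym(\Omega)$ consists of all permutations that map each orbit of $G$ on subsets to itself. We call $G$ {\em orbit closed} if $\overline G=G$. Every invariance group is orbit closed. Conversely, giving each orbit its own value represents an orbit closed group, though it may take exponentially many values. The orbit closed groups are therefore the union of the chain
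$$\BGR(2)\subseteq\BGR(3)\subseteq\BGR(4)\subseteq\cdots.$$

In \cite{ck}, Clote and Kranakis stated that all terms of this chain are equal. In \cite{kis}, Kisielewicz pointed out that the Klein four-group of degree $4$ lies in $\BGR(3)$ but not in $\BGR(2)$. This raised two questions: are there other such groups, and is the chain infinite? Two values are known to suffice for orbit closed groups in several classes, including the primitive groups of degree at least $11$ \cite{dvs} and, with known exceptions, the abelian groups \cite{gk14}; see also \cite{hmpw}. Further exceptions, built from the Klein group by wreath products, were proposed by Dalla Volta and Siemons \cite{dvs}, but that argument was later questioned. In \cite{gk23}, Grech and Kisielewicz conjectured that, with only a few exceptions, every orbit closed group is a relation group. To our knowledge both questions have remained open, and no bound independent of $n$ was known for the number of values.

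We answer both questions. Our starting point is the work of Chan \cite{chan} on the distinguishing number \cite{a_c} of product actions. For wreath products, she regards the orbits of colorings of one block as colors for the set of blocks, so that the answer depends on how many suitable orbits one block has. For direct products, she passes to a complement in order to reach a smaller instance of the same problem. We adapt both ideas. The first produces groups for which two values fail, and the second suggests the recursion behind our upper bound.

In Section \ref{wreath}, we attach to each $P\in\BGR(3)$ of degree $d$ a subgroup of $A_4\wr P$ that lies in $\BGR(3)$ but not in $\BGR(2)$. As corollaries, there are transitive exceptions in every degree divisible by $4$, and the number of exceptions of such a degree $n$ is $2^{\Omega(n^2)}$.

In Section \ref{middle}, we study two groups whose orbits on subsets first differ close to the middle size $n/2$. In Section \ref{bound}, we use this to prove our main result, Theorem \ref{t:main}: {\em every orbit closed group is the invariance group of a Boolean function with at most $2^{30}$ values.} Thus the chain above is finite. The proof depends on the classification of finite simple groups only through Mar\'oti's bound on the orders of primitive groups \cite{maroti}.

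All sets and groups are finite, and groups act on the right. We write $T^G$ for the orbit of a subset $T$, and $G_T$ for its setwise stabilizer. The group induced on $B$ by $G_B$ is $G_B^B$. A {\em block} of a transitive group is a block of imprimitivity with at least two points; the whole domain counts as a block. A {\em block system} is the set of translates of a block. For $B\subseteq\Omega$, we regard $\Alt(B)$ as fixing every point outside $B$. Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$.

\section{The wreath product construction} \label{wreath}

In this section we construct orbit closed groups that are not relation groups. The construction rests on a count of orbits in one block. The group $A_4$ has exactly one orbit of subsets of $[4]$ whose stabilizers contain no $3$-cycle, namely the orbit of $2$-subsets. We arrange that a quotient $S_3$ of a wreath product can be detected only when every block uses this orbit.

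Label the three partitions of $[4]$ into two pairs by the elements of $\Z_3$. For a $2$-subset $U$ of $[4]$, let $\nu(U)$ be the label of the partition containing $U$. Each $a\in S_4$ permutes the labels by an affine map,
$$\nu(U^a)=\varepsilon(a)\,\nu(U)+\tau(a),$$
where $\varepsilon(a)$ is the sign of $a$ and $\tau(a)\in\Z_3$. On $A_4$, the map $\tau$ is a homomorphism whose kernel is the Klein four-group.

Let $P\le S_d$. The element $(a_1,\ldots,a_d;p)$ of $S_4\wr P$ acts on $[4]\times[d]$ by $(x,i)\mapsto(x^{a_i},i^p)$. We call the sets $[4]\times\{i\}$ {\em columns}, and define
$$G_P=\Bigl\{(a_1,\ldots,a_d;p)\in A_4\wr P~\Big|~\sum_i\tau(a_i)=0\Bigr\}.$$
For $d=1$ this is Kisielewicz's example.

\begin{thm} \label{t:wreath}
For every $P\le S_d$, the group $G_P$ is not in $\BGR(2)$. If $P$ is in $\BGR(3)$, then so is $G_P$.
\end{thm}

\begin{proof}
For $T\subseteq[4]\times[d]$, let $T_i\subseteq[4]$ be its part in column $i$. Call $T$ {\em balanced} if every $T_i$ has two elements, and in that case put $\sigma(T)=\sum_i\nu(T_i)$.

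Let $H$ be the subgroup of $S_4\wr P$ in which $a_1,\ldots,a_d$ all have the same sign $\varepsilon$. An element of $H$ changes $\sigma$ by the map $z\mapsto\varepsilon z+\sum_i\tau(a_i)$. This gives a homomorphism $\phi$ from $H$ onto $\Sym(\Z_3)$, with kernel $G_P$.

Suppose that $T$ and $T'$ are balanced and $\sigma(T)=\sigma(T')$. Choose $a_i\in A_4$ taking $T_i$ to $T'_i$. Then $\sum_i\tau(a_i)=0$, so $T$ and $T'$ lie in one orbit of $G_P$. Hence the balanced sets form exactly three orbits of $G_P$, one for each value of $\sigma$.

Now suppose that $T$ is not balanced. Some $T_i$ has size different from $2$ and is preserved by a $3$-cycle, so $\phi(H_T)$ contains an element of order $3$. Every subset of $[4]$ is preserved by a transposition. Taking one in each column shows that $\phi(H_T)$ contains an element of order $2$. Thus $H=H_TG_P$, and $T^H=T^{G_P}$.

Let $F$ be a two-valued function preserved by $G_P$. It takes the same value on two of the three balanced orbits. Choose $h\in H$ such that $\phi(h)$ interchanges these two. Then $h$ preserves $F$ on the balanced sets, and also on all other sets by the previous paragraph. Since $h\notin G_P$, we have $\Aut(F)\ne G_P$.

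Finally, suppose that $P=\Aut(f)$, where $f$ takes values in $\Z_3$. Define
$$F(T)=\begin{cases}
\sigma(T)&\textrm{if $T$ is balanced,}\\
f(J)&\textrm{if $T=[4]\times J$,}\\
1&\textrm{if $T$ consists of three points of one column,}\\
0&\textrm{otherwise.}
\end{cases}$$
Then $G_P$ preserves $F$. Conversely, let $h$ preserve $F$. The values on $3$-subsets show that $h$ permutes the columns, say $h=(a_1,\ldots,a_d;p)$. The values on unions of columns show that $p\in P$. The values on balanced sets give
$$\sum_i\bigl(\varepsilon(a_i)z_i+\tau(a_i)\bigr)=\sum_iz_i\qquad\textrm{for all }z\in\Z_3^d.$$
So every $a_i$ is even and $\sum_i\tau(a_i)=0$. Therefore $h\in G_P$.
\end{proof}

\begin{cor}
The class $\BGR(3)\setminus\BGR(2)$ contains a transitive group of every degree divisible by $4$. Every finite group is a quotient of a group in this class.
\end{cor}

\begin{proof}
For the first statement take $P=S_d$. For the second, $P$ is a quotient of $G_P$, and every finite group is isomorphic to the automorphism group of a graph \cite{frucht}.
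\end{proof}

The symmetric group $S_n$ has only $2^{O(n^2)}$ subgroups \cite{pyber}, so the next bound is best possible up to the constant in the exponent.

\begin{cor}
If $4$ divides $n$, then $S_n$ has at least $2^{n^2/256-O(n\log n)}$ conjugacy classes of subgroups in $\BGR(3)\setminus\BGR(2)$.
\end{cor}

\begin{proof}
Put $d=n/4$ and $k=\lfloor d/2\rfloor$. Let $V\le S_d$ be generated by the transpositions $(2i-1~~2i)$ for $i\in[k]$, and let $P\le V$. Define $f$ to be $2$ on the sets $[2i]$ for $i\in[k]$, to be $1$ on the $P$-orbit of $\{1,3,\ldots,2k-1\}$, and to be $0$ elsewhere. The value $2$ forces $\Aut(f)\le V$. Since $V$ acts regularly on the transversals of the $k$ pairs, $\Aut(f)=P$. There are at least $2^{\lfloor k^2/4\rfloor}$ choices of $P$, and they give distinct groups $G_P$. Each conjugacy class has at most $n!$ members.
\end{proof}

\section{Split sets near the middle level} \label{middle}

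Let $G\le K\le\Sym(\Omega)$, where $|\Omega|=n$. We say that a subset $T$ is {\em split} for $(G,K)$ if $T^G\ne T^K$, and {\em unsplit} otherwise. In Section \ref{wreath} the split sets for $(G_P,H)$ all had size $n/2$, and they formed just three orbits of $G_P$. We will show that a bound of this kind holds in general, once two ways of reducing the problem have been excluded.

We begin with two simple observations.

\begin{lemma} \label{l:basic}
If $T$ is a split set of minimum size, then $1\le|T|\le n/2$, and $T^K$ consists of at most $n$ orbits of $G$.
\end{lemma}

\begin{proof}
The empty set is unsplit, and the complement of a split set is split. Let $S$ be obtained from $T$ by deleting a point. For $h\in K$ there is $g\in G$ with $S^h=S^g$, and then $T^{hg^{-1}}$ contains $S$. So every $G$-orbit in $T^K$ contains one of the at most $n$ sets obtained by adding a point to $S$.
\end{proof}

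We identify real functions on subsets with formal linear combinations of subsets. Comparing orbits on different levels through inclusion maps goes back to Livingstone and Wagner \cite{lw}.

\begin{lemma} \label{l:average}
Let $f$ be a $G$-invariant real function on subsets whose average over $K$ is zero. Let $\Lambda$ be a linear map commuting with $K$. If $\Lambda f$ is supported on unsplit sets, then $\Lambda f=0$.
\end{lemma}

\begin{proof}
The function $\Lambda f$ is $G$-invariant, hence $K$-invariant. So it equals its average over $K$, which is zero.
\end{proof}

The main result of this section is the following.

\begin{prop} \label{p:middle}
Suppose that $n>2^{29}$ and that $K$ is transitive. Let $T$ be a split set of minimum size $j$, and put $w=n-2j$. Assume that $w\le\frac14\log n$, and that $|T\cap B|\le|B|/2$ for every block $B$ of $K$. Then $T^K$ consists of fewer than $5000$ orbits of $G$.
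\end{prop}

We keep these hypotheses for the rest of the section. Sets of size $1$ and $2$ are unsplit, so $G$ is transitive and has the same blocks as $K$. Call a block $B$ {\em half} if $|T\cap B|=|B|/2$, and {\em deficient} otherwise. For every block system $\mathcal B$,
\begin{equation} \label{e:deficiency}
\sum_{B\in\mathcal B}\bigl(|B|-2|T\cap B|\bigr)=w,
\end{equation}
and all terms are nonnegative integers. So $\mathcal B$ has at most $w$ deficient blocks, and every block $B$ contains at least $(|B|-w)/2$ points of $T$. The same holds for every member of $T^K$.

We will prove the proposition directly when there is a small block, and then show that a small block must exist. The first step uses the commutation of raising and lowering operators, a standard tool for graded posets (see \cite{stanley}).

\begin{lemma} \label{l:small}
If there is a block of size $b<2500$, then $T^K$ consists of fewer than $2b$ orbits of $G$.
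\end{lemma}

\begin{proof}
Let $\mathcal B$ be the system of this block, and put $d=n/b$. The bounds on $n$ and $w$ give $d>(2b+5)w$. In particular some block is half, so $b=2t$ is even.

Let $A$ be a $G$-orbit in $T^K$, and put $\mu=|A|/|T^K|$. It suffices to show that $\mu>1/(2b)$, so suppose otherwise. Let $f$ be the indicator function of $A$ minus $\mu$ times that of $T^K$. In the standard inner product, $\|f\|^2\le|A|$.

For $B\in\mathcal B$, let $D_B$ send a set $Z$ to $\sum_{x\in Z\cap B}(Z\setminus\{x\})$ if $|Z\cap B|=t$, and to $0$ otherwise. Let $U_B$ be its adjoint. If $B\ne B'$, then $U_B$ commutes with $D_{B'}$, and so
$$\langle D_Bf,D_{B'}f\rangle=\langle U_{B'}f,U_Bf\rangle.$$
Lemma \ref{l:average} gives $\sum_BD_Bf=0$. Expanding the squared norm of this sum, we obtain
\begin{equation} \label{e:updown}
\sum_B\|D_Bf\|^2=\sum_B\|U_Bf\|^2-\Bigl\|\sum_BU_Bf\Bigr\|^2\le\sum_B\|U_Bf\|^2.
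\end{equation}

Each value of $U_Bf$ is a sum of at most $t$ values of $f$. A set $Z$ contributes to $t+1$ of these sums if $|Z\cap B|=t-1$, and to none otherwise. For $Z\in T^K$ there are at most $w$ such blocks $B$. By the Cauchy--Schwarz inequality, the right side of (\ref{e:updown}) is at most $t(t+1)w|A|$.

For the left side, let $S$ meet $B$ in $t-1$ points. Among the sets obtained by adding a point of $B$ to $S$, let $\alpha$ lie in $A$ and $\beta$ lie in $T^K$. Then $(D_Bf)(S)=\alpha-\mu\beta$, and $\beta\le b$. If $\alpha\ge1$, this value is at least $\alpha/2$. So its square is always at least $\alpha/4$. The sum of $\alpha$ over all $B$ and $S$ is at least $t(d-w)|A|$.

We conclude that $t(d-w)/4\le t(t+1)w$. This says $d\le(2b+5)w$, a contradiction.
\end{proof}

The next lemma describes transitive groups without small blocks, and does not involve $T$. It uses the following theorem of Mar\'oti \cite[Corollary 1.1]{maroti}: a primitive group of degree $r$ that does not contain the alternating group has order less than $50\,r^{\sqrt r}$.

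\begin{lemma} \label{l:structure}
Let $G$ be a transitive group of degree at least $2$ whose blocks all have size at least $2500$. Then one of the following holds.

(1) Some block $B$ satisfies $|G_B^B|<2^{\lfloor|B|/4\rfloor}$.

(2) There are two block systems such that each block of one meets each block of the other in at most one point.

(3) The group $G$ contains $\Alt(B)$ for some block $B$.
\end{lemma}

\begin{proof}
Let $B$ be a minimal block, of size $b$, so that $G_B^B$ is primitive. Since $50\,b^{\sqrt b}<2^{\lfloor b/4\rfloor}$ for $b\ge2500$, either (1) holds or $G_B^B$ contains $\Alt(B)$. Assume the latter, and assume that (3) fails.

Choose a block $D\supseteq B$ that is minimal subject to $P=G_D^D$ not containing $\Alt(B)$. Then $D\ne B$. Let $C$ be a maximal block with $B\subseteq C\subsetneq D$. Write $c=|C|$ and $|D|=cr$. The group $P$ acts primitively on the $r$ translates of $C$ in $D$. Let $M$ be the kernel of this action.

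{\em Case 1}: $M=1$. Then $P$ is isomorphic to a primitive group of degree $r$. If this group does not contain $A_r$, then $|P|<50\,r^{\sqrt r}\le50\cdot3^r\le(c+1)^r$. If it does, then $P_C$ is $A_{r-1}$ or $S_{r-1}$ and has a subgroup of index $c$. This forces $r-1\le c$, since for $r-1\ge5$ these groups have no subgroup of index strictly between $2$ and $r-1$. So again $|P|\le r!\le(c+1)^r$. As $(c+1)^r<2^{\lfloor cr/4\rfloor}$, statement (1) holds for $D$.

{\em Case 2}: $M\ne1$. By the choice of $D$, the group $G_C^C$ contains the product $N$ of the groups $\Alt(B')$ over the translates $B'$ of $B$ in $C$. This is a minimal normal subgroup of $G_C^C$ with trivial centralizer in $\Sym(C)$. Hence every nontrivial normal subgroup of $G_C^C$ contains $N$.

Let $L\le M$ be a minimal normal subgroup of $P$. It is a direct product of isomorphic simple groups. By transitivity it acts nontrivially on $C$, so the group it induces on $C$ contains $N$. In particular the simple factors are nonabelian. Thus $N$ is a direct factor of the induced group, and equals it because its centralizer is trivial. The same holds for each translate of $C$ in $D$.

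It follows that on each translate $B'$ of $B$ in $D$, exactly one simple factor of $L$ acts nontrivially, and it acts as $\Alt(B')$. Since $P$ does not contain $\Alt(B)$, the factor acting on $B$ also acts on a second translate $B'$. Every subgroup of index $b$ in $A_b$ is a point stabilizer, as $b>6$. So for each $x\in B$ there is $y\in B'$ with $L_x=L_y$.

The classes of the relation $L_x=L_y$ on $D$ are therefore blocks of $P$, and hence of $G$. Distinct points of one translate of $B$ have distinct stabilizers in $L$. So the system of these classes and the system of $B$ satisfy (2).
\end{proof}

We now rule out the three alternatives. For the first two we need to alter $T$ on some blocks, in such a way that the new set is smaller and still shows which blocks were altered. Complementing the deficient blocks makes this possible.

\begin{lemma} \label{l:erase}
Let $\mathcal B$ be a block system with block size $b\ge4$. Let $I\subseteq\mathcal B$ satisfy one of the following:

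(a) $b>2w$ and $|I|=1$;

(b) $I$ consists of $w+1$ half blocks.

\noindent Let $\Delta$ be the union of $I$, let $K'$ be the subgroup of $K$ preserving both $\Delta$ and $T\setminus\Delta$, and let $G'=G\cap K'$. Then $T\cap\Delta$ is split for $(G',K')$. Every $U\subseteq\Delta$ that meets each block in at most $b/4$ points is unsplit for $(G',K')$.
\end{lemma}

\begin{proof}
In case (a), put $R=T\setminus\Delta$. In case (b), let $R$ be obtained from $T\setminus\Delta$ by complementing within each deficient block. No block is more than half filled by $T$, so this operation can be undone. In both cases, then, $K'$ is the subgroup of $K$ preserving $\Delta$ and $R$.

Let $U$ be as in the statement, and put $S=R\cup U$. In case (a), every block contains more than $b/4$ points of $T$, so $|S|<j$. In case (b), equation (\ref{e:deficiency}) gives $|S|\le j+w-(w+1)b/4<j$. Thus $S$ is unsplit for $(G,K)$. Moreover, the blocks meeting $S$ in at most $b/4$ points are exactly those in $I$.

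Given $h\in K'$, choose $g\in G$ with $S^g=S^h=R\cup U^h$. By the last observation $g$ preserves $\Delta$, and hence $R$. So $g\in G'$ and $U^g=U^h$. This shows that $U$ is unsplit for $(G',K')$.

Now choose $h\in K$ with $T^h\notin T^G$. The case $U=\emptyset$ shows that $R$ is unsplit for $(G,K)$ and determines $\Delta$. After multiplying $h$ on the right by an element of $G$, we may therefore assume that $h\in K'$. Then $(T\cap\Delta)^h$ is not in the $G'$-orbit of $T\cap\Delta$.
\end{proof}

The following bound is due to Frankl and Pach \cite{fp}. We include its short proof.

\begin{lemma} \label{l:null}
Let $u\le t$, and let $g$ be a nonzero real function on the $t$-subsets of a set. If $\sum_{Z\supseteq U}g(Z)=0$ for every $u$-subset $U$, then the support of $g$ has at least $2^{u+1}$ members.
\end{lemma}

\begin{proof}
By double counting, the sums also vanish when $|U|<u$. In particular the support has at least two members, which settles the case $u=0$. For $u\ge1$, choose a point lying in some but not all members of the support. Restrict $g$ to the sets containing this point, and to the sets avoiding it. Both restrictions are nonzero and satisfy the hypothesis for $u-1$, so induction applies.
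\end{proof}

\begin{lemma} \label{l:one}
Every block $B$ of size $b\ge4$ satisfies $|G_B^B|\ge2^{\lfloor b/4\rfloor}$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the system of $B$, and put $u=\lfloor b/4\rfloor$. If $b>2w$, take $I=\{B\}$. Otherwise, color each half block $B'\in\mathcal B$ by the $K$-orbit of $T\cap B'$. There are at most $2^b\le\sqrt n$ colors and at least $n/b-w>(w+1)\sqrt n$ half blocks. So we may take $I$ to consist of $w+1$ half blocks of one color.

Apply Lemma \ref{l:erase}. Choose two $G'$-orbits in the $K'$-orbit of $T\cap\Delta$, and let $f$ be the difference of the uniform probability distributions on them. For $B'\in I$, let $V_{B'}$ be the span of the sets $Z\cap B'$ with $Z$ in the support of $f$. Thus $f$ is a nonzero element of $\bigotimes_{B'\in I}V_{B'}$.

If $b>2w$, then $\dim V_B\le2|G_B^B|$. Otherwise, the sets spanning $V_{B'}$ lie in one $K$-orbit. This is also a $G$-orbit, since $b/2<j$, and so $\dim V_{B'}\le|G_B^B|$.

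Let $\Lambda_{B'}$ send a subset of $B'$ to the sum of its $u$-subsets. The tensor product of these maps commutes with $K'$. By Lemmas \ref{l:average} and \ref{l:erase}, it sends $f$ to zero. So some $\Lambda_{B'}$ is not injective on $V_{B'}$. The sets spanning $V_{B'}$ have a common size greater than $u$, and Lemma \ref{l:null} gives $\dim V_{B'}\ge2^{u+1}$. The result follows.
\end{proof}

\begin{lemma} \label{l:two}
There are no two block systems, with block sizes at least $4$, such that each block of one meets each block of the other in at most one point.
\end{lemma}

\begin{proof}
Suppose that $\mathcal B$ and $\mathcal C$ are such systems, with block sizes $b\ge c$. If $b>4w$, let $I$ consist of any one block of $\mathcal B$.

If $b\le4w$, we choose $I$ to consist of $w+1$ half blocks of $\mathcal B$, so that no block of $\mathcal C$ meets two of them and no deficient block of $\mathcal C$ meets any of them. This can be done greedily. At each step at most $w+wc+wbc\le21w^3$ blocks are excluded, and this is less than $n/b$ because $n>84w^4$.

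Apply Lemma \ref{l:erase}. In either case, each block of $\mathcal C$ meets $\Delta$ in at most one point. Let $Y$ be the set of points of $\Delta$ whose block in $\mathcal C$ contains at most $c/2-1$ points of $T\setminus\Delta$. Then $Y$ is $K'$-invariant. It contains $T\cap\Delta$, since no block is more than half filled by $T$.

The points of $U=Y\setminus T$ lie in distinct deficient blocks of $\mathcal C$. So $|U|\le w<b/4$ in the first case, and $U$ is empty in the second. Hence $U$ is unsplit for $(G',K')$, and so is $Y\setminus U=T\cap\Delta$. This contradicts Lemma \ref{l:erase}.
\end{proof}

\begin{lemma} \label{l:three}
The group $G$ does not contain $\Alt(B)$ for any block $B$ of size $b\ge3$.
\end{lemma}

\begin{proof}
Suppose that it does. Then two sets that meet each translate of $B$ in equally many points lie in the same $G$-orbit. We define a smaller set $S$ that records these numbers for $T$.

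If $b>w$, every translate of $B$ meets $T$, and we delete one point of $T$ from each. If $b\le w$, let $S$ be empty on the half blocks and complementary to $T$ on the deficient blocks, so that $|S|\le wb\le w^2$. In both cases $|S|<j$, and $|T\cap B'|$ is a fixed function of $|S\cap B'|$ for translates $B'$ of $B$.

Given $h\in K$, choose $g\in G$ with $S^h=S^g$. Then $T^h$ and $T^g$ meet each translate of $B$ in equally many points, so $T^h\in T^G$. This contradicts the assumption that $T$ is split.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:middle}]
Lemmas \ref{l:one}, \ref{l:two} and \ref{l:three} exclude the three alternatives of Lemma \ref{l:structure}. So there is a block of size less than $2500$, and Lemma \ref{l:small} applies.
\end{proof}

\section{An absolute bound} \label{bound}

Throughout this section, $q=2^{30}$.

\begin{thm} \label{t:main}
For every finite permutation group $G$, there is a $q$-valued Boolean function $F$ with $\Aut(F)=\overline G$. In particular, $\BGR(k)=\BGR(q)$ for every $k\ge q$.
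\end{thm}

We build $F$ by giving a label from $[q]$ to each orbit of $G$ on subsets. Orbits well below the middle level will be told apart by summing $F$ over supersets, and for this purpose almost any labeling works. Orbits near the middle level will be handled by Proposition \ref{p:middle} or by a recursion to a smaller domain. Both tasks use the same labels, and we cannot afford a fresh supply at each depth of the recursion. We therefore prove that $F$ can be chosen at random, with enough randomness left over for the next step of the induction.

Call a random vector $x\in[q]^V$ {\em $\theta$-spread} if $\Pr(x\in A)\le\theta^k$ for every $k$ and every affine subspace $A$ of $\R^V$ of codimension $k$. This is a linear analogue of the spread measures used in \cite{fknp}.

\begin{lemma} \label{l:spread}
(1) A uniformly random element of $[q]^V$ is $(1/q)$-spread. If $|V|\le q/2$, a uniformly random injection $V\rightarrow[q]$ is $(2/q)$-spread.

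(2) Deleting coordinates from a $\theta$-spread vector leaves a $\theta$-spread vector. Concatenating independent $\theta$-spread vectors gives a $\theta$-spread vector.

(3) A $\theta$-spread vector, conditioned on an event of probability at least $p$, is $(\theta/p)$-spread.
\end{lemma}

\begin{proof}
On an affine subspace of codimension $k$, some $k$ coordinates are determined by the others. Reveal these last. Each is uniform on $q$ values, or on at least $q/2$ values in the case of an injection. This proves (1).

The preimage of an affine subspace under a coordinate projection has the same codimension, which gives the first part of (2). For the second, let $A\subseteq\R^{V_1}\times\R^{V_2}$ have codimension $k$. If its projection to $\R^{V_1}$ has codimension $k_1$, then each nonempty fiber has codimension $k-k_1$ in $\R^{V_2}$. So the probability of $A$ is at most $\theta^{k_1}\theta^{k-k_1}$.

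Finally, (3) holds because $\theta^k/p\le(\theta/p)^k$ for $k\ge1$.
\end{proof}

Let $\mathcal F$ be a $G$-invariant family of subsets. A {\em labeling} of $\mathcal F$ is a $G$-invariant function $\mathcal F\rightarrow[q]$, which we view as a vector indexed by the $G$-orbits in $\mathcal F$. If $H\ge G$ preserves $\mathcal F$, a labeling {\em resolves $\mathcal F$ in $H$} if every element of $H$ that preserves the labeling also preserves each $G$-orbit in $\mathcal F$.

Put
$$\theta_n=\frac{4n}{q(n+1)}.$$
This sequence increases from $\theta_1=2/q$, stays below $2^{-24}$, and satisfies $\theta_n=\theta_{n-1}/(1-n^{-2})$. We will prove the following statement by induction on $n$.

\medskip
\noindent $(*_n)$\quad {\em For every group $G$ of degree $n$, there is a $\theta_n$-spread random labeling $F$ of all subsets that always satisfies $\Aut(F)=\overline G$.}
\medskip

The next lemma contains the recursion.

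\begin{lemma} \label{l:step}
Let $n>2^{29}$, and assume $(*_r)$ for all $r<n$. Let $G\le H\le\Sym(\Omega)$, where $|\Omega|=n$. Suppose that a split set $T$ of minimum size for $(G,H)$ satisfies $n-2|T|\le\frac14\log n$. Then there is a nonempty $H$-invariant family of split sets with a $\theta_{n-1}$-spread random labeling that always resolves it in $H$.
\end{lemma}

\begin{proof}
First suppose that $H$ is transitive and that $T$ fills at most half of every block. By Proposition \ref{p:middle}, the family $T^H$ consists of fewer than $5000$ orbits of $G$. We label them by a random injection.

In the remaining cases we define an $H$-equivariant map $Z\mapsto Z^\flat$ on subsets, together with a set $E$.

{\em Case 1}: $H$ is intransitive. Let $E$ be an orbit of $H$ that meets $T$, and put $Z^\flat=Z\setminus E$. The sets $Z$ with $Z^\flat=T^\flat$ are obtained from $T^\flat$ by adding an arbitrary subset of $E$.

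{\em Case 2}: $H$ is transitive, and some block of size $b$ contains $t>b/2$ points of $T$. Let $\mathcal B$ be its system. Obtain $Z^\flat$ by complementing $Z$ within each block of $\mathcal B$ that contains exactly $t$ points of $Z$. Let $E$ be the set of blocks of $\mathcal B$ containing exactly $b-t$ points of $T^\flat$. The sets $Z$ with $Z^\flat=T^\flat$ are obtained from $T^\flat$ by complementing within an arbitrary set of blocks from $E$.

In both cases $1\le|E|<n$, and the fiber over $T^\flat$ is identified with the set of subsets of $E$. This identification respects the action of $H_{T^\flat}$. Also $|T^\flat|<|T|$, so $G$ is transitive on the $H$-orbit of $T^\flat$.

Let $\mathcal E$ be the family of all $Z$ for which $Z^\flat$ lies in this orbit. Let $G'$ be the group induced on $E$ by $G_{T^\flat}$. The orbits of $G$ on $\mathcal E$ correspond bijectively to the orbits of $G'$ on subsets of $E$. Use this bijection to transfer to $\mathcal E$ the random labeling $F'$ that $(*_{|E|})$ provides for $G'$.

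We claim that the transferred labeling resolves $\mathcal E$ in $H$. Let $h\in H$ preserve it, and let $Z\in\mathcal E$. Choose $g_1\in G$ taking $Z$ into the fiber over $T^\flat$. Then choose $g_2\in G$ such that $h'=g_1^{-1}hg_2$ fixes $T^\flat$. The permutation of $E$ induced by $h'$ preserves $F'$, so it preserves each orbit of $G'$ on subsets. Therefore $Z^{g_1h'}\in Z^G$, and hence $Z^h\in Z^G$.

Finally, discard the unsplit members of $\mathcal E$. The remaining family is $H$-invariant and contains $T$. Every element of $H$ preserves the discarded labels automatically, so the restricted labeling still resolves this family. It is $\theta_{n-1}$-spread by Lemma \ref{l:spread}.
\end{proof}

Repeating this step removes all split sets, and never asks for the same label twice.

\begin{lemma} \label{l:iterate}
Let $G\le K\le\Sym(\Omega)$ and $\theta\ge1/q$. Suppose that for each $H$ with $G\le H\le K$ and $H\not\le\overline G$, some nonempty $H$-invariant family of split sets for $(G,H)$ has a $\theta$-spread random labeling that always resolves it in $H$. Then there is a $\theta$-spread random labeling $F$ of all subsets that always satisfies $K\cap\Aut(F)\le\overline G$.
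\end{lemma}

\begin{proof}
Put $H_0=K$. As long as $H_i\not\le\overline G$, take a family $\mathcal F_i$ as in the hypothesis. Let $H_{i+1}$ be the subgroup of $H_i$ preserving each $G$-orbit in $\mathcal F_i$. This is a proper subgroup containing $G$, so the process ends.

The members of $\mathcal F_i$ are split for $(G,H_i)$ and unsplit for all later groups. Hence the families are disjoint. Label them independently as in the hypothesis, and give the remaining orbits independent uniform labels. The resulting $F$ is $\theta$-spread by Lemma \ref{l:spread}. By induction on $i$, an element of $K$ preserving $F$ lies in every $H_i$, and so in $\overline G$.
\end{proof}

It remains to treat the levels away from the middle. We use Gottlieb's theorem \cite{gottlieb}: if $j\le l\le n-j$, the inclusion matrix of $j$-subsets against $l$-subsets of an $n$-set has rank $\binom nj$ over $\R$.

\begin{lemma} \label{l:low}
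Let $G\le\Sym(\Omega)$, where $|\Omega|=n\ge2$. There is a group $K\ge G$ with the following properties.

(1) Every split set $T$ for $(G,K)$ satisfies $n-2|T|\le\frac14\log n$.

(2) If $F$ is any $2^{-24}$-spread random labeling of all subsets, then $\Aut(F)\le K$ with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Put $K_0=\Sym(\Omega)$. Suppose that a split set $T_i$ of minimum size for $(G,K_i)$ satisfies $n-2|T_i|>\frac14\log n$. Then let $\mathcal O_i$ be its $K_i$-orbit, and let $K_{i+1}$ be the subgroup of $K_i$ preserving each $G$-orbit in $\mathcal O_i$. The process stops after at most $\log n!\le n^2$ steps, at a group $K$ satisfying (1). By Lemma \ref{l:basic}, each $\mathcal O_i$ consists of at most $n$ orbits of $G$.

For a set $S$ of size $j$, define its {\em profile} to be the list of numbers
$$p_l(S)=\sum_{Z\supseteq S,\ |Z|=l}F(Z),\qquad j\le l\le n-j.$$
Every permutation that preserves $F$ preserves profiles.

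Let $S$ and $S'$ be $j$-sets in different $G$-orbits within some $\mathcal O_i$. By Gottlieb's theorem, summing over supersets maps the real functions on $l$-sets onto the real functions on $j$-sets. Averaging over $G$ shows that the same is true for $G$-invariant functions. Some $G$-invariant function on $j$-sets separates $S$ from $S'$. So $p_l(S)-p_l(S')$ is a nonzero linear form in the labels of the orbits of $l$-sets.

These forms involve disjoint sets of labels for different $l$, so they are linearly independent. There are $n-2j+1>\frac14\log n$ of them. Hence $S$ and $S'$ have the same profile with probability at most $2^{-6\log n}=n^{-6}$.

There are at most $n^4$ pairs of orbits to consider. So with probability at least $1-n^{-2}$, distinct $G$-orbits within each $\mathcal O_i$ have distinct profiles. In that event, an element of $K_i$ preserving $F$ lies in $K_{i+1}$, and (2) follows.
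\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem \ref{t:main}]
It is enough to prove $(*_n)$ for all $n$. Every labeling is preserved by $\overline G$, so only the inclusion $\Aut(F)\le\overline G$ is at issue.

Suppose first that $n\le2^{29}=q/2$. Let $H\ge G$ with $H\not\le\overline G$. By Lemma \ref{l:basic}, the $H$-orbit of a smallest split set consists of at most $q/2$ orbits of $G$. A random injection resolves it and is $(2/q)$-spread. Lemma \ref{l:iterate}, with $K=\Sym(\Omega)$, now gives $(*_n)$.

Next let $n>2^{29}$, and assume $(*_r)$ for all $r<n$. Take $K$ from Lemma \ref{l:low}. If $G\le H\le K$, every split set for $(G,H)$ is split for $(G,K)$. So Lemma \ref{l:step} applies to each such $H$ that is not contained in $\overline G$. By Lemma \ref{l:iterate}, there is a $\theta_{n-1}$-spread random labeling $F$ that always satisfies $K\cap\Aut(F)\le\overline G$.

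By Lemma \ref{l:low}, the event $\Aut(F)\le K$ has probability at least $1-n^{-2}$. Condition on it. The new random labeling always satisfies $\Aut(F)\le\overline G$, and it is $\theta_n$-spread by Lemma \ref{l:spread}. This proves $(*_n)$.
\end{proof}

Writing the values of $F$ in binary gives the following form of the theorem.

\begin{cor}
Every orbit closed permutation group is the intersection of at most $30$ relation groups on the same domain.
\end{cor}

\section{Discussion and open questions}

Let $k_0$ be the least integer such that every orbit closed group lies in $\BGR(k_0)$. Section \ref{bound} shows that $k_0\le2^{30}$, and Section \ref{wreath} shows that $k_0\ge3$ even if finitely many groups are disregarded. We have not determined $k_0$, and we made no attempt to optimize the upper bound. We know of no group that needs four values, and we ask whether $k_0=3$.

It would also be interesting to classify the orbit closed groups that are not relation groups. In our examples the obstruction lies entirely among the subsets of size $n/2$. Is every orbit closed group of odd degree a relation group?

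Finally, the same question can be asked for functions defined only on pairs. Is there a constant $c$ such that the automorphism group of every edge-colored complete graph is already that of a $c$-coloring of the same complete graph? Our proof relies on subsets of many sizes, and does not apply to this setting.

\end{document}
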